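\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\check G}
\newcommand{\cX}{\check X}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
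\title[Canonical Landau-Ginzburg models for all homogeneous spaces]
{Canonical Landau-Ginzburg models\\ for all projective homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Pl\"ucker coordinate Landau-Ginzburg model for every projective
homogeneous space $X=G/P$ and prove that it is isomorphic to Rietsch's
Lie-theoretic model. Such models were obtained for cominuscule spaces by Spacek
and Wang, and in type $A$ by Li, Rietsch, Yang and Zhang. We assume nothing about
the Lie type or the parabolic subgroup. The denominators of the superpotential
are given by a closed formula: a line segment folded into the dominant chamber
determines an initial Pl\"ucker monomial, and an alternating sum over iterated
moves supplies the other terms. These polynomials cut out the projected
Richardson divisors of the Langlands dual space, and each non-quantum numerator
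is a derivative of its denominator. We also show that the whole superpotential is
the logarithmic derivative of the product of the denominators along a single
derivation if and only if $X$ is minuscule, cominuscule or a complete flag variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a simple, simply-connected complex algebraic group $G$ of rank $n$ and a
nonempty subset $K\subset[n]=\{1,\dots,n\}$. Let $P$ be the standard parabolic
subgroup whose Levi factor has simple roots indexed by $J=[n]\setminus K$, and put
$X=G/P$. A \emph{Landau-Ginzburg (LG) model} for $X$ is an affine variety with a
regular function, depending on parameters $q=(q_k)_{k\in K}$, whose Jacobi ring is
the localized small quantum cohomology $qH^*(X)[q^{-1}]$. Rietsch \cite{Rie}
defined such a model for every $X$ by factorizing elements of the Langlands dual
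group $G^\vee$. Its underlying variety is the complement of an anticanonical
divisor in the Langlands dual homogeneous space $\cX$ \cite{KLS}. A
\emph{canonical} model expresses this divisor and the superpotential in the
Pl\"ucker coordinates of $\cX$.

Canonical models are known for two large families. Following work on
Grassmannians \cite{MR}, Lagrangian Grassmannians \cite{PR} and quadrics
\cite{PRW}, Spacek and Wang \cite[Theorem 1.1]{SW} treated all cominuscule $X$.
Their denominators are alternating sums obtained by moving boxes between order
ideals of a minuscule poset. They prove their formulas by a cancellation argument
in degrees at most two, and handle four polynomials in types $E_6$ and $E_7$
separately. In type $A$, Li, Rietsch, Yang and Zhang \cite{LRYZ} treated all $P$,
using equations for the divisor found by Li, Sottile and Zhang \cite{LSZ}. Related
constructions include a different type $A$ model on a product of Grassmannians
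\cite{Kal}, a computation for $\mathrm{Sp}_{2n}/P_1$ \cite{Liu}, and candidate
mirrors for Schubert varieties \cite{LRY}. In this article we construct canonical
models for all $G/P$, with a proof that does not distinguish between Lie types.

We now describe the construction. Let $\cG$ be the universal cover of $G^\vee$.
The simple roots $\al_j$, fundamental weights $\om_j$ and Chevalley generators
$e_j,f_j$ will be those of $\cG$. Let $w_0\in W$ and $w_P\in W_P$ be the longest
elements and let $w^P=w_0w_P$. Define involutions of $[n]$ and of $J$ by
$w_0\al_j=-\al_{j^*}$ and $w_P\al_j=-\al_{\sigma(j)}$. The multihomogeneous
coordinate ring of $\cX$ is
\[
\C[\cX]=\bigoplus_{\la\in\Lambda_K}V(\la),\qquad
\Lambda_K=\sum_{k\in K}\Z_{\ge0}\,\om_k .
\]
The irreducible module $V(\la)$ has a dual canonical basis $\{p_\pi\}$, indexed by
the Lakshmibai-Seshadri (LS) paths of shape $\la$. For $\la=\om_k$ these are our
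\emph{Pl\"ucker coordinates}. We write $p_\gamma$ when $\pi$ is the straight path
to $\gamma\in W\la$. The Lie algebra $\check{\mathfrak g}$ acts on $\C[\cX]$ by
derivations, and $\delta_j$ denotes the action of $f_j$. For minuscule $\om_k$ all
paths are straight, they correspond to order ideals, and $\delta_j$ adds a box
labeled $j$.

Let $\dom\xi$ be the dominant element of the orbit $W\xi$. If $\xi,\xi'$ are
integral weights and $\xi'-\xi$ is dominant, we fold the segment between them into
the dominant chamber and set
\[
[\xi,\xi'](t)=\dom\bigl(\xi+t(\xi'-\xi)\bigr)-\dom\xi,\qquad 0\le t\le1 .
\]
This is an LS path of shape $\xi'-\xi$. For $i\in J$ the relevant segment joins
$-w_P\om_i$ to $\om_{\sigma(i)}$. Write its direction as a sum of fundamental
weights, in any order:
\begin{equation}\label{eq:degree}
\la_i=\om_{\sigma(i)}+w_P\om_i=\sum_{k\in K}\pair{w_P\om_i,\al_k^\vee}\,\om_k
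=\om_{k_1}+\dots+\om_{k_c}.
\end{equation}
We cut the segment into $c$ pieces by putting
\[
\xi_r=\om_{\sigma(i)}-\om_{k_1}-\dots-\om_{k_r},\qquad
\mu_r=\dom\xi_r,\qquad \pi_r=[\xi_r,\xi_{r-1}].
\]
The initial term of the $i$th denominator is $p_{\pi_1}\cdots p_{\pi_c}$.

The other terms come from two operators on
$V(\om_{k_1})\otimes\dots\otimes V(\om_{k_c})$. Fix a positive multiple of the
Killing form, with associated norm $|\cdot|$ on weights. For each positive root
$\beta$ choose root vectors $e_\beta,f_\beta$ that pair to $1$. The \emph{move
operator} is
\[
\mathsf M=\sum_{l<m}(m-l)\sum_{\beta>0}e_\beta^{(l)}f_\beta^{(m)},
\]
where a superscript indicates the factor acted on. In the minuscule case its terms
move boxes from the $l$th order ideal to the $m$th. The operator $\mathsf E$
multiplies a tensor product of vectors of weights $\gamma_1,\dots,\gamma_c$ by
\[
\tfrac12\sum_{r=1}^{c-1}\bigl(|\mu_r+\rho|^2-|\nu_r+\rho|^2\bigr),\qquad
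\nu_r=\mu_0-\gamma_1-\dots-\gamma_r,\quad \rho=\sum_j\om_j .
\]
Let $\mathsf E^{-1}$ invert the nonzero eigenvalues of $\mathsf E$ and vanish on
its kernel. With $\mult$ denoting multiplication in $\C[\cX]$, we define the
finite sum
\begin{equation}\label{eq:D}
\D_i=\sum_{d\ge0}(-1)^d\,\mult\Bigl((\mathsf E^{-1}\mathsf M)^d\,
(p_{\pi_1}\otimes\dots\otimes p_{\pi_c})\Bigr)\qquad(i\in J).
\end{equation}
For $k\in K$ we set $\la_k=\om_k$ and $\D_k=p_{w_0\om_k}$. The divisor and the
mirror variety are
\[
\D=\prod_{k\in K}p_{\om_k}\prod_{i\in[n]}\D_i,\qquad
D_\ac=\{\D=0\},\qquad \cX_\can=\cX\setminus D_\ac .
\]
The superpotential is $\W_\can=\sum_{j\in[n]}\W_j+\sum_{k\in K}q_k\Q_k$, where
\begin{equation}\label{eq:W}
\W_j=\frac{\delta_j(\D_{\sigma(j)})}{\D_{\sigma(j)}}\quad(j\in J),\qquad
\W_k=\frac{\delta_k(p_{\om_k})}{p_{\om_k}},\quad
\Q_k=\frac{p_{w^Ps_k\om_k}}{p_{w_0\om_k}}\quad(k\in K).
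\end{equation}

Here are two examples outside the known families. First let $X$ be the adjoint
variety of type $G_2$, so that $K=\{1\}$ with $\al_1$ the short simple root of
$\cG$. Number the Pl\"ucker coordinates $p_0,\dots,p_6$ by decreasing weight. Then
$\cX$ is the quadric $R=p_3^2-p_2p_4+p_1p_5-p_0p_6=0$, and the nonzero values of
the derivations are
\[
\delta_1:\ p_0\mapsto p_1,\ p_2\mapsto2p_3,\ p_3\mapsto p_4,\ p_5\mapsto p_6,
\qquad \delta_2:\ p_1\mapsto p_2,\ p_4\mapsto p_5 .
\]
We have $\la_2=3\om_1$ and $(\mu_r)=(\om_2,\om_1,\om_1,\om_2)$. The terms $d=0,1,2$
of \eqref{eq:D} give
\[
\D_2=p_1p_3p_5-(p_1p_2p_6+p_0p_4p_5+p_0p_3p_6)+2p_0p_3p_6,
\]
and therefore
\begin{equation}\label{eq:G2}
\W_\can=\frac{p_1}{p_0}
+\frac{p_2p_3p_5-p_2^2p_6-p_0p_5^2}{p_1p_3p_5-p_1p_2p_6-p_0p_4p_5+p_0p_3p_6}
+q\,\frac{p_4}{p_6}.
\end{equation}

Next let $X=\mathrm{OG}(k,2n+1)$ with $k<n$, so that $\cX$ parametrizes isotropic
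$k$-planes in symplectic $\C^{2n}$. Let $p_S$ be the usual maximal minors. Put
$\overline S=\{2n+1-s: s\in S\}$ and $\Sigma S=\sum_{s\in S}s$, and let $S^+$ be
$S$ with its largest element increased by one. Then
\begin{equation}\label{eq:OG}
\W_\can=\sum_{j=1}^{k}\frac{p_{[j]^+\cup\overline{[k-j]}}}{p_{[j]\cup\overline{[k-j]}}}
+\sum_{j=k+1}^{n}
\frac{\sum_{j\in S\subset[j]}(-1)^{\Sigma S}p_{S^+}p_{\overline S}}
     {\sum_{S\subset[j]}(-1)^{\Sigma S}p_{S}p_{\overline S}}
+q\,\frac{p_{\{k+1\}\cup\overline{\{2,\dots,k\}}}}{p_{\overline{[k]}}},
\end{equation}
where $|S|=k$ in the inner sums; see Appendix \ref{app}.

To state the main theorem, let $U\subset\cG$ be the positive maximal unipotent
subgroup and let $\phi_i\in\C[U]$ be the generalized minor
$\Delta_{w_P\om_i,w_0\om_i}$. Each reduced expression
$w_Pw_0=s_{j_1}\cdots s_{j_\ell}$ defines a torus in $U$, with elements
\begin{equation}\label{eq:torus}
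u=\exp(a_1e_{j_1})\cdots\exp(a_\ell e_{j_\ell}),\qquad a_r\in\C^* .
\end{equation}

\begin{thm}\label{thm:main}
Let $X=G/P$, with $G$ of any Lie type and $P$ any proper parabolic subgroup.
\begin{enumerate}
\item Each $\D_i$ restricts to $\phi_i$ on $U$. For $i\in J$ and
$\pi=[-w_P\om_i,\om_{\sigma(i)}]$, we have in $V(\la_i)$
\[
\D_i=p_\pi,\qquad \delta_{\sigma(i)}(\D_i)=p_{\tilde f_{\sigma(i)}\pi},\qquad
\delta_j(\D_i)=0\quad(j\ne\sigma(i)),
\]
where $\tilde f_j$ is the root operator on paths. In particular $\D_i\in\C[\cX]$
does not depend on the order chosen in \eqref{eq:degree}.
\item The $n+|K|$ factors of $\D$ define distinct, reduced and irreducible
divisors. These are the projected Richardson divisors of $\cX$, and their sum
$D_\ac$ is anticanonical.
\item Every torus \eqref{eq:torus} embeds as an open subset of $\cX_\can$. On it,
\[
\D_i=\prod_{r=1}^{\ell}a_r^{\pair{s_{j_{r-1}}\cdots s_{j_1}w_P\om_i,\,\al_{j_r}^\vee}}
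\qquad\text{and}\qquad \W_j=\sum_{r:\,j_r=j}a_r\qquad(i,j\in[n]).
\]
\item On every such torus, each $\Q_k$ is a Laurent polynomial with nonnegative
integer coefficients.
\item The model $(\cX_\can,\W_\can)$ is isomorphic to Rietsch's Lie-theoretic
model over the torus of quantum parameters. Hence
\[
\C[\cX_\can\times(\C^*)^K]/(\partial\W_\can)\cong qH^*(X)[q^{-1}].
\]
This isomorphism sends $q_k\Q_k$ to the Schubert divisor class $H_k$ and $\W_j$ to
$\sum_{k\in K}\pair{w_P\al_k,\om_{j^*}^\vee}H_k$. These $n+|K|$ classes are those
of the projected Richardson divisors of $X$.
\end{enumerate}
\end{thm}

For cominuscule $X$, a remark in \cite[Section 1]{SW} announces the shorter formula
$\W_\can=\Delta(\D)/\D$, with one derivation $\Delta$ in place of all the
$\delta_j$. Our second result determines exactly when such a formula exists.

\begin{thm}\label{thm:log}
Fix $q\in(\C^*)^K$. There is a degree-preserving derivation $\Delta$ of $\C[\cX]$
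with $\W_\can=\Delta(\D)/\D$ if and only if $X$ is minuscule, $X$ is cominuscule,
or $P$ is a Borel subgroup.
\end{thm}

\begin{rem}
By (i) and (ii), $\D_i$ is the homogeneous lift of $\phi_i$ of least degree. So the
factors of $\D$ are the frozen variables in the construction of Gei\ss, Leclerc and
Schr\"oer \cite[Section 10]{GLS}, and no equations of smaller degree define the
components of $D_\ac$. Part (ii) also confirms, up to the labeling of the
components, the expectation about projected Richardson varieties stated in
\cite[Section 1]{SW}.
\end{rem}

\begin{rem}
Evaluating \eqref{eq:D} requires the matrices of the Chevalley generators on the
$V(\om_k)$. The sum involves rational coefficients and can contain cancellations,
as the $G_2$ example shows. We do not claim a rule with coefficients $\pm1$ in
general. Proposition \ref{prop:quadratic} gives such a rule in a range that
includes all quadratic denominators of \cite{SW} and \cite{LRYZ}.
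\end{rem}

\begin{rem}
The folding of a segment is the device in Littelmann's proof of the PRV conjecture
\cite{Lit}. The recursion solved by \eqref{eq:D} is a finite-dimensional form of
the ABRR equation for fusion operators \cite{ABRR,ES}. Writing the quantum terms as
ratios of generalized minors goes back to \cite{BK}; see also \cite[Section 6]{LT}.
It was observed in \cite{LRYZ} that good Pl\"ucker formulas in type $A$ require a
nonstandard identification of Rietsch's variety with $\cX_\can$, and Proposition
\ref{prop:quantum} is the analogue of that identification. The type $A$ case of the
last assertion of (v) is also due to \cite{LRYZ}.
\end{rem}

Section \ref{sec:prelim} collects conventions and the results we quote. Section
\ref{sec:minors} studies the minors $\phi_i$. Sections \ref{sec:denom} and
\ref{sec:num} treat the denominators and numerators, and Section \ref{sec:proof}
completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:log} is proved in
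Section \ref{sec:log}. Appendix \ref{app} compares our models with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Let $B=TU$ and $B_-=TU_-$ be the opposite Borel subgroups of $\cG$. Let $L$ be the
Levi subgroup attached to $J$ and put $U_L=U\cap L$. Write $N\subset U$ and
$N_-\subset U_-$ for the unipotent radicals of the two corresponding parabolic
subgroups. We set $P_-=LN_-$ and $\cX=P_-\backslash\cG$. Throughout,
\[
w=w_Pw_0=(w^P)^{-1},\qquad U^w=U\cap B_-wB_- .
\]
The tori \eqref{eq:torus} are open in $U^w$ \cite{FZ}. Every simple reflection
occurs in $w$, because for $k\in K$ the weight $\om_k-w^P\om_k=\om_k+\om_{k^*}$
involves every simple root.

Put $x_j(t)=\exp(te_j)$, $y_j(t)=\exp(tf_j)$ and $\bar s_j=x_j(-1)y_j(1)x_j(-1)$.
For $y\in W$ define $\bar y$ using a reduced expression. We have the Bruhat
decompositions
\begin{equation}\label{eq:bruhat}
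B_-wB_-=N_-\bar wB_-=B_-N\bar w,\qquad BwB=NT\bar wU,
\end{equation}
and in each of them the multiplication map is an isomorphism. Let
$\chi_j:U\to\C$ be the homomorphism with $\chi_j(x_j(t))=t$ that is trivial on the
other $x_{j'}$, and let $\chi=\sum_j\chi_j$. Let $\epsilon$ be conjugation by an
element of $T$ on which all simple roots equal $-1$. Then
$\epsilon(\bar s_j)=\bar s_j^{-1}$. For $u\in U$ put $u^\iota=\epsilon(u^{-1})$, so
that $\chi_j(u^\iota)=\chi_j(u)$.

Each $V(\la)$ has a highest weight vector $v_\la$ and a symmetric form with
$(v_\la,v_\la)=1$ for which $e_j$ and $f_j$ are adjoint. The elements $\bar y$
preserve this form. The extremal vector $v_{y\la}=\bar yv_\la$ depends only on
$y\la$, so $v_\gamma\in V(\dom\gamma)$ is defined for every integral weight
$\gamma$. If $m=\pair{\gamma,\al_j^\vee}\ge0$, then, with divided powers,
\begin{equation}\label{eq:extremal}
\bar s_jv_\gamma=f_j^{(m)}v_\gamma=v_{s_j\gamma},\qquad
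e_j^{(m)}v_{s_j\gamma}=v_\gamma,\qquad \bar s_jv_{s_j\gamma}=(-1)^mv_\gamma .
\end{equation}
An \emph{inversion} of $y$ is a root $\beta>0$ with $y\beta<0$. Put
$h(\gamma)=\hgt(\dom\gamma-\gamma)=\sum_{\beta>0}\max(0,-\pair{\gamma,\beta^\vee})$.
Applying \eqref{eq:extremal} along a reduced expression gives
\begin{equation}\label{eq:sign}
\bar yv_\gamma=(-1)^{h(\gamma)}v_{y\gamma}\quad
\text{if every $\beta>0$ with $\pair{\gamma,\beta^\vee}<0$ is an inversion of $y$.}
\end{equation}

\subsection{Pl\"ucker coordinates and paths}
For $\la\in\Lambda_K$ we regard $s\in V(\la)$ as the function $s(g)=(v_\la,gs)$ on
$\cG$. By the Borel-Weil theorem this identifies $V(\la)$ with the sections of the
line bundle of degree $\la$ on $\cX$. The product in $\C[\cX]$ is the product of
functions. The image of $U$ in $\cX$ is the big cell $U_L\backslash U$, so a
section of given degree is determined by its restriction to $U$. The complement of
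the big cell is the union of the reduced and irreducible Schubert divisors
$\{p_{\om_k}=0\}$.

The LS paths of shape $\la$ are generated from the straight paths to $W\la$ by the
root operators $\tilde e_j,\tilde f_j$ \cite{Lit}. They form the crystal of
$V(\la)$ \cite{Kas96}. For such a path put $\pi^j(t)=\pair{\pi(t),\al_j^\vee}$. Then
$\varepsilon_j(\pi)=-\min\pi^j$ and $\varphi_j(\pi)=\pi^j(1)-\min\pi^j$. We use two
facts. The first is immediate from the definition of $\tilde e_j$. The second is a
basic property of the dual canonical (upper global) basis \cite[Section 5]{Kas93}.
\begin{itemize}
\item[(P1)] Suppose that $\pi^j\ge\pi^j(t_0)$ on $[0,t_0]$, and that on $[t_0,1]$
the path is affine and $\pi^j$ decreases by a positive integer $m$. Then
$\tilde e_j^m\pi$ is obtained by applying $s_j$ to the direction of $\pi$ on
$[t_0,1]$, and $\varphi_j(\tilde e_j^m\pi)=m$.
\item[(P2)] The largest $m$ with $e_j^mp_\pi\ne0$ is $\varepsilon_j(\pi)$. The
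largest $m$ with $f_j^mp_\pi\neq0$ is $\varphi_j(\pi)$, and for this $m$ we have
$f_j^{(m)}p_\pi=p_{\tilde f_j^m\pi}$. In particular $p_\gamma=v_\gamma$.
\end{itemize}

\subsection{The Lie-theoretic model}
Identify $U$ with its image in the adjoint group $G^\vee$. Let $B_-^\vee$ and
$L^\vee$ be the images of $B_-$ and $L$. The characters $q_k=\al_k$ identify the
center $Z(L^\vee)$ with $(\C^*)^K$. Rietsch's model, in the form used in
\cite{BK,LT}, is
\[
\mathcal Z=B_-^\vee\cap UZ(L^\vee)\bar wU,\qquad
\W_\Lie(u_1t\bar wu_2)=\chi(u_1)+\chi(u_2),
\]
considered as a family over $t\in Z(L^\vee)$. The map
$z\mapsto\epsilon(z\bar w_0)$ identifies the version in \cite{SW} with this one.

\begin{thm}[\cite{Rie}, {\cite[Theorem 1.2]{Chow}}]\label{thm:RC}
The fiberwise Jacobi ring of $(\mathcal Z,\W_\Lie)$ is isomorphic to
$qH^*(X)[q^{-1}]$ over $\C[q^{\pm1}]$, by an isomorphism that sends the class of
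$q_k\,\partial\W_\Lie/\partial q_k$ to $H_k$.
\end{thm}

This is the non-equivariant semiclassical limit of Chow's isomorphism of
$D_\hbar$-modules, which sends the class of the volume form to $1$.

\section{The generalized minors and their toric expressions}\label{sec:minors}

For $i\in[n]$ and $u\in U$ we have
\begin{equation}\label{eq:phi}
\phi_i(u)=(v_{w_P\om_i},uv_{w_0\om_i})
=(-1)^{h(-w_P\om_i)}\,(v_{\om_{i^*}},u^{-1}v_{-w_P\om_i}).
\end{equation}
The first expression is the definition. The second follows from the identity
$\Delta_{\gamma,\gamma'}(u)=\Delta_{-\gamma',-\gamma}(u^\iota)$ of
\cite[Section 4]{BZ}. Note that $-w_P\om_i=w\om_{i^*}$.

\begin{lem}\label{lem:cell}
The $\phi_i$ are pairwise non-proportional irreducible elements of $\C[U]$.
Multiplication is an isomorphism from $U_L\times U^w$ onto
$\{u\in U:\prod_i\phi_i(u)\ne0\}$.
\end{lem}

\begin{proof}
The principal minors $(v_{\om_i},gv_{\om_i})$ define the $n$ reduced irreducible
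components of $\cG\setminus U_-B$. The first expression in \eqref{eq:phi} extends
$\phi_i$ to $\cG$ as a translate of a principal minor. This extension is
semi-invariant under right multiplication by $B_-$. Hence its divisor on the open
set $UB_-\cong U\times B_-$ is pulled back from $U$. That divisor is nonempty: since
$s_i$ occurs in $w^P$, it occurs in $w$ and in $w_0w^Pw_0=w$ alike, so
$w\om_{i^*}\ne\om_{i^*}$ and $\phi_i(1)=0$. This proves the first claim.

By \eqref{eq:bruhat}, the extended functions are all nonzero exactly on
\[
\bar w_PU_-B\bar w_0^{-1}=U_LN_-\bar wB_-\cong U_L\times B_-wB_- .
\]
Intersecting with $U$ proves the second claim.
\end{proof}

\begin{prop}\label{prop:toric}
On the torus \eqref{eq:torus} we have $\phi_i=\prod_ra_r^{m_r}$, where
$m_r=\pair{s_{j_{r-1}}\cdots s_{j_1}w_P\om_i,\al_{j_r}^\vee}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cell}, $\phi_i$ is a polynomial in the $a_r$ with no zero on the
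torus. It is therefore a scalar multiple of a monomial. Lengths add in
$w_0=s_{j_\ell}\cdots s_{j_1}w_P$, so $m_r\ge0$. By \eqref{eq:extremal}, the
coefficient of $\prod_ra_r^{m_r}$ is
$(v_{w_P\om_i},e_{j_1}^{(m_1)}\cdots e_{j_\ell}^{(m_\ell)}v_{w_0\om_i})=1$.
\end{proof}

\section{Pl\"ucker coordinate denominators from folded paths}\label{sec:denom}

We will realize $\D_i$ as a matrix coefficient of a composition of intertwiners.
Let $\Phi:V(\mu')\to V(\mu)\otimes V$ be a homomorphism of finite-dimensional
$\cG$-modules. Pairing the first factor with $v_\mu$ gives a map
$\Phi^\circ:V(\mu')\to V$, which commutes with every $f_\beta$. Put
$\pair\Phi=\Phi^\circ(v_{\mu'})$. By \cite[Theorem 2.1]{PRV}, the map
$\Phi\mapsto\pair\Phi$ is a bijection onto
\begin{equation}\label{eq:PRV}
\bigl\{v\in V\text{ of weight }\mu'-\mu\ :\
e_j^{\pair{\mu,\al_j^\vee}+1}v=0\text{ for all }j\bigr\}.
\end{equation}
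When $V=V(\la)$, we can instead pair the second factor with $v_\la$. This gives a
map $\Gamma_\Phi:V(\mu')\to V(\mu)$ that lowers weights by $\la$. By equivariance,
applying $(v_\la,g\,\cdot\,)$ to the second factor gives $g^{-1}\Gamma_\Phi g$.
Therefore
\begin{equation}\label{eq:value}
\Phi^\circ(v)(g)=(v_\mu,g^{-1}\Gamma_\Phi\,gv)\quad(g\in\cG),\qquad
b^{-1}\Gamma_\Phi\,b=\la(b)\Gamma_\Phi\quad(b\in B_-).
\end{equation}
In particular,
\begin{equation}\label{eq:onU}
\pair\Phi(u)=(v_\mu,u^{-1}\Gamma_\Phi v_{\mu'})\qquad(u\in U).
\end{equation}

\begin{prop}\label{prop:fold}
Let $\xi,\xi'$ be integral weights with $\la=\xi'-\xi$ dominant, and put
$\mu=\dom\xi$, $\mu'=\dom\xi'$. Then $\pi=[\xi,\xi']$ is an LS path of shape $\la$.
There is a unique $\Phi:V(\mu')\to V(\mu)\otimes V(\la)$ with $\pair\Phi=p_\pi$,
and it satisfies
\[
\Gamma_\Phi v_{\xi'}=(-1)^{h(\xi)+h(\xi')}v_\xi .
\]
\end{prop}

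\begin{proof}
Choose $y\in W$ with $y\xi=\mu$. We construct paths $\eta_0,\eta_1,\dots$ starting
at $\mu$, with $\eta_0(t)=y(\xi+t\la)$. Suppose that $\eta_{r-1}$ leaves the
dominant chamber. Let $t_0$ be maximal such that $\eta_{r-1}([0,t_0])$ is dominant.
By induction $\eta_{r-1}$ is affine on $[t_0,1]$. So for some index $l_r$, the
function $\pair{\eta_{r-1}(t),\al_{l_r}^\vee}$ decreases on this interval from $0$
to a negative integer $-m_r$. Define $\eta_r$ by applying $s_{l_r}$ to this part of
the path. By (P1), $\eta_r-\mu$ is an LS path of shape $\la$, and
\begin{equation}\label{eq:steps}
\eta_r-\mu=\tilde e_{l_r}^{\,m_r}(\eta_{r-1}-\mu),\qquad
\varphi_{l_r}(\eta_r-\mu)=m_r=\pair{\eta_r(1),\al_{l_r}^\vee}.
\end{equation}
The endpoints increase strictly within $W\xi'$, so the process stops, say after $d$
steps. The path $\eta_d$ is dominant and pointwise $W$-conjugate to $\eta_0$. Hence
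$\eta_d=\mu+\pi$.

Since $\mu+\pi$ is dominant, $\varepsilon_j(\pi)\le\pair{\mu,\al_j^\vee}$ for all
$j$. By (P2), $p_\pi$ lies in \eqref{eq:PRV}, which gives $\Phi$. Now let
$F=f_{l_1}^{(m_1)}\cdots f_{l_d}^{(m_d)}$. By \eqref{eq:steps}, (P2) and
\eqref{eq:extremal}, we have $Fp_\pi=v_{y\la}$ and $Fv_{\mu'}=v_{y\xi'}$. As
$\Phi^\circ$ commutes with $F$, it follows that $\Phi^\circ(v_{y\xi'})=v_{y\la}$, so
\[
(v_{y\xi}\otimes v_{y\la},\ \Phi v_{y\xi'})=1 .
\]
If $\beta>0$ and $\pair{\xi',\beta^\vee}<0$, then $\pair{\xi,\beta^\vee}<0$. The
latter inequality makes $\beta$ an inversion of $y$, because $y\xi$ is dominant.
Thus \eqref{eq:sign} applies to $\xi$, $\xi'$ and $\la$. Translating by
$\bar y^{-1}$ gives $(v_\xi\otimes v_\la,\Phi v_{\xi'})=(-1)^{h(\xi)+h(\xi')}$. The
claim follows because the $\xi$-weight space of $V(\mu)$ is spanned by $v_\xi$.
\end{proof}

\begin{thm}\label{thm:denom}
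For $i\in J$ the sum \eqref{eq:D} is finite, $\D_i|_U=\phi_i$, and $\D_i=p_\pi$ for
$\pi=[-w_P\om_i,\om_{\sigma(i)}]$.
\end{thm}

\begin{proof}
Put $V_r=V(\om_{k_r})$. Let $\Phi_r:V(\mu_{r-1})\to V(\mu_r)\otimes V_r$ be the
intertwiner with $\pair{\Phi_r}=p_{\pi_r}$. Composing these and reordering the
factors gives
\[
\Psi=\Phi_c\cdots\Phi_1:V(\mu_0)\to V(\mu_c)\otimes V_1\otimes\dots\otimes V_c,
\qquad \T=\pair\Psi .
\]
Here $\mu_0=\xi_0=\om_{\sigma(i)}$, $\xi_c=-w_P\om_i$ and $\mu_c=\om_{i^*}$.

We first compute the section $\mult(\T)$. It equals $\pair\Phi$ for
$\Phi=(1\otimes\mult)\Psi$. Pairing a section with the highest weight vector is
evaluation at $1\in\cG$, which is multiplicative. Hence
$\Gamma_\Phi=\Gamma_{\Phi_c}\cdots\Gamma_{\Phi_1}$, and Proposition \ref{prop:fold}
gives $\Gamma_\Phi v_{\xi_0}=(-1)^{h(\xi_c)}v_{\xi_c}$. By \eqref{eq:onU} and
\eqref{eq:phi}, $\mult(\T)$ restricts to $\phi_i$ on $U$. The same argument for the
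undivided segment shows that $p_\pi$ restricts to $\phi_i$. So $\mult(\T)=p_\pi$.

It remains to compute the tensor $\T$. For $1\le r<c$ let
\[
z_r=\Phi_r\cdots\Phi_1v_{\mu_0}\in V(\mu_r)\otimes V_1\otimes\dots\otimes V_r,
\qquad A_r=(\Phi_c\cdots\Phi_{r+1})^\circ .
\]
Then $\T$ is obtained by applying $A_r$ to the first factor of $z_r$. The part of
$z_r$ whose first factor has weight $\nu$ produces the part of $\T$ with
$\nu_r=\nu$. In particular, every $\nu_r$ that occurs in $\T$ is a weight of
$V(\mu_r)$.

The formula for the Casimir element shows that $\sum_{\beta>0}f_\beta e_\beta$ acts
on the $\nu$-weight space of $V(\mu_r)$ by the scalar
$\frac12(|\mu_r+\rho|^2-|\nu+\rho|^2)$. This scalar is positive unless $\nu=\mu_r$.
Insert this operator between $z_r$ and $A_r$. The result is $\mathsf E_r\T$, where
$\mathsf E_r$ is the $r$th summand of $\mathsf E$. On the other hand, $z_r$ is
$U$-invariant, so $e_\beta$ on its first factor can be replaced by
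$-\sum_{l\le r}e_\beta^{(l)}$. Also $A_rf_\beta=\sum_{m>r}f_\beta^{(m)}A_r$. Thus
\[
\mathsf E_r\T=-\sum_{l\le r<m}\ \sum_{\beta>0}e_\beta^{(l)}f_\beta^{(m)}\,\T .
\]
Summing over $r$ gives $\mathsf E\T=-\mathsf M\T$.

The part of $\T$ with $\nu_r=\mu_r$ for all $r$ is
$\T_0=p_{\pi_1}\otimes\dots\otimes p_{\pi_c}$. The operator $\mathsf E$ kills
$\T_0$ and has positive eigenvalues on all other parts of $\T$. Therefore
$\T-\T_0=-\mathsf E^{-1}\mathsf M\T$. Since $\mathsf M$ strictly lowers
$\sum_r\nu_r$, the operator $\mathsf E^{-1}\mathsf M$ is nilpotent. We conclude that
$\T=\sum_{d\ge0}(-\mathsf E^{-1}\mathsf M)^d\T_0$, so $\mult(\T)=\D_i$.
\end{proof}

\section{Obtaining the numerators from derivations}\label{sec:num}

Fix $i\in J$ and put $j=\sigma(i)$. By Theorem \ref{thm:denom} and Proposition
\ref{prop:fold}, $\D_i=\pair\Phi$ for an intertwiner
$\Phi:V(\om_j)\to V(\om_{i^*})\otimes V(\la_i)$ with
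$\Gamma_\Phi v_{\om_j}=\pm v_{w\om_{i^*}}$. On one Bruhat cell, all the sections
$\Phi^\circ(v)$ take a simple form.

\begin{lem}\label{lem:covector}
For each $g\in B_-wB_-$ there is a scalar $\tau(g)\ne0$ such that
\[
\Phi^\circ(v)(g)=\tau(g)\,(v_{\om_j},gv)\qquad\text{for all }v\in V(\om_j).
\]
\end{lem}

\begin{proof}
Write $g=b_1\bar wb_2$ with $b_1,b_2\in B_-$. Let $\doteq$ denote equality up to a
nonzero factor independent of $v'\in V(\om_j)$. Pairing with a highest weight
vector is semi-invariant under $B_-$. Together with the second identity in
\eqref{eq:value}, this gives
\[
(v_{\om_{i^*}},g^{-1}\Gamma_\Phi v')
\doteq(v_{w\om_{i^*}},b_1^{-1}\Gamma_\Phi v')
\doteq(v_{w\om_{i^*}},\Gamma_\Phi b_1^{-1}v')
\doteq(v_{\om_j},b_1^{-1}v')
\doteq(v_{\om_j},v').
\]
The third step holds because $\Gamma_\Phi$ lowers weights by
$\la_i=\om_j-w\om_{i^*}$ and sends $v_{\om_j}$ to $\pm v_{w\om_{i^*}}$. Now take
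$v'=gv$ in the first identity of \eqref{eq:value}.
\end{proof}

\begin{thm}\label{thm:num}
We have $\delta_j(\D_i)=\chi_j\,\D_i$ on $U^w$. Moreover $\delta_l(\D_i)=0$ for
$l\ne j$, and $\delta_j(\D_i)=p_{\tilde f_j\pi}$ for $\pi=[-w_P\om_i,\om_j]$.
\end{thm}

\begin{proof}
We have $\delta_l^m(\D_i)=\Phi^\circ(f_l^mv_{\om_j})$. So $\delta_l(\D_i)=0$ for
$l\ne j$, and $\delta_j^2(\D_i)=0$. For $u\in U^w$, Lemma \ref{lem:covector} gives
$\D_i(u)=\tau(u)$ and
\[
\delta_j(\D_i)(u)=\tau(u)\,(v_{\om_j},uf_jv_{\om_j})=\tau(u)\chi_j(u).
\]
Since $s_j$ occurs in $w$, the function $\chi_j$ is not identically zero on $U^w$.
Hence $\delta_j(\D_i)\neq0$. By (P2), $\varphi_j(\pi)=1$ and
$\delta_j(p_\pi)=p_{\tilde f_j\pi}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The quantum terms}

\begin{prop}\label{prop:quantum}
There is an isomorphism $U^w\times(\C^*)^K\to\mathcal Z$ over $(\C^*)^K$ that pulls
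$\W_\Lie$ back to $\chi(u)+\sum_{k\in K}q_k\Q_k(u)$.
\end{prop}

\begin{proof}
By \eqref{eq:bruhat}, the elements of $UZ(L^\vee)\bar wU$ are parametrized
isomorphically as
\[
z=t\,\epsilon(x)\,\bar w\,u^\iota,\qquad t\in Z(L^\vee),\quad x\in N,\quad u\in U.
\]
We have $\epsilon(\bar w)=(\overline{w^P})^{-1}$, so
$\epsilon(z)=t\,x\,(u\overline{w^P})^{-1}$. Therefore $z\in B_-^\vee$ if and only if
\begin{equation}\label{eq:gauss}
u\,\overline{w^P}=bx\quad\text{for some }b\in B_- .
\end{equation}
By \eqref{eq:bruhat}, this equation is solvable exactly when $u\in U^w$, and then
$x$ is unique and depends regularly on $u$. So $(u,t)\mapsto z$ is an isomorphism.
The characters $\chi_j$ with $j\in J$ vanish on $N$. Hence
\[
\W_\Lie(z)=\chi\bigl(t\epsilon(x)t^{-1}\bigr)+\chi(u^\iota)
=\chi(u)-\sum_{k\in K}q_k\chi_k(x).
\]
For $k\in K$ we have $w^P\al_k<0$, so
$\overline{w^Ps_k}=\overline{w^P}\,\bar s_k^{-1}$. Also
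$\bar s_k^{-1}v_{\om_k}=-f_kv_{\om_k}$. Now \eqref{eq:gauss} gives
\[
p_{w_0\om_k}(u)=(v_{\om_k},bxv_{\om_k})=\om_k(b),\qquad
p_{w^Ps_k\om_k}(u)=-(v_{\om_k},bxf_kv_{\om_k})=-\om_k(b)\chi_k(x).
\]
Thus $\Q_k(u)=-\chi_k(x)$.
\end{proof}

\subsection{The mirror variety}

\begin{prop}\label{prop:variety}
The projection $\cG\to\cX$ restricts to an isomorphism $U^w\to\cX_\can$, and part
(ii) of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
We have $\D_i|_U=\phi_i$ for all $i$. For $i\in J$ this is Theorem \ref{thm:denom},
and for $i\in K$ it holds because $w_P\om_i=\om_i$. So $\cX_\can$ is the quotient
of $\{\prod_i\phi_i\ne0\}\subset U$ by $U_L$, which is $U^w$ by Lemma
\ref{lem:cell}. The same lemma shows that the $\D_i$ define distinct reduced
irreducible divisors on the big cell.

We must also show that $\D_i$ does not vanish on a component of the complement of
the big cell. Suppose that $\D_i=p_{\om_k}s$. Then $\la=\la_i-\om_k$ is dominant,
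$s\in V(\la)$, and $s|_U=\phi_i$. For $u\in U$ we get
\[
(y_k(t)v_\la,us)=\phi_i(x_k(t)u)=(y_k(t)v_{w_P\om_i},uv_{w_0\om_i}).
\]
The left side has degree at most $\pair{\la_i,\al_k^\vee}-1$ in $t$. The vectors
$uv_{w_0\om_i}$ span $V(\om_i)$, so for some $u$ the right side has degree
$\pair{w_P\om_i,\al_k^\vee}=\pair{\la_i,\al_k^\vee}$. This is a contradiction.

By \eqref{eq:degree}, the degree of $\D$ is
\[
2\sum_{k\in K}\om_k+\sum_{i\in J}(\om_{\sigma(i)}+w_P\om_i)=\rho+w_P\rho .
\]
This is the sum of the roots of $N$, which is the anticanonical degree of $\cX$.

Finally, $U^w$ is identified with the open Richardson variety
$B_-\backslash(B_-B\cap B_-wB_-)$. The complement of its image in $\cX$ is the union
of the projected Richardson divisors \cite{KLS}; see also
\cite[Proposition 2.2]{LSZ}. These are therefore the components of $D_\ac$.
\end{proof}

Lemma \ref{lem:covector} also matches the labels. For $i\in J$, the section $\D_i$
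has the same zeros on $B_-wB_-$ as the principal minor of index $\sigma(i)$. So
$\{\D_i=0\}$ is the projection of the Richardson variety of the pair
$s_{\sigma(i)}\le w$.

\subsection{The superpotential}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) follow from Theorems \ref{thm:denom} and \ref{thm:num} and
Proposition \ref{prop:variety}. Identify $\cX_\can$ with $U^w$. For $j\in J$,
Theorem \ref{thm:num} gives $\W_j=\chi_j$. For $k\in K$ we have directly
$\W_k(u)=(v_{\om_k},uf_kv_{\om_k})=\chi_k(u)$. Together with Proposition
\ref{prop:toric}, this proves (iii).

Every generalized minor of the product \eqref{eq:torus} is a polynomial in the
$a_r$ with nonnegative integer coefficients \cite[Theorem 5.8]{BZ}. The numerator
of $\Q_k$ is such a minor, and its denominator is the monomial in (iii). This
proves (iv).

Since $\sum_j\W_j=\chi$, Proposition \ref{prop:quantum} identifies $\W_\can$ with
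$\W_\Lie$. Theorem \ref{thm:RC} then gives the ring isomorphism in (v) and shows
that $q_k\Q_k\mapsto H_k$. The torus $T$ acts on $\cX_\can$. The function $\W_j$ has
weight $-\al_j$, and $\Q_k$ has weight $-w^P\al_k$. Differentiating $\W_\can$ along
the fundamental coweight $\om_j^\vee$ shows that
\[
-\W_j+\sum_{k\in K}\pair{w_P\al_k,\om_{j^*}^\vee}\,q_k\Q_k
\]
lies in the Jacobian ideal. This gives the image of $\W_j$. The last assertion
follows from (ii) and \eqref{eq:degree} applied to $G$, whose fundamental weights
and simple coroots are the $\om_i^\vee$ and the $\al_i$.
\end{proof}

\section{The superpotential as a logarithmic derivative}\label{sec:log}

We now prove Theorem \ref{thm:log}. For $k\in K$ put $\gamma_k=w_P\al_k$, so that
$\Q_k$ has weight $\beta_k=-w_0\gamma_k$. The root $\gamma_k$ is dominant for $L$.
The coefficients of $\al_k$ in $\gamma_k$ and of $\al_k^\vee$ in $\gamma_k^\vee$ are
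both $1$. Suppose that $K=\{k\}$. If $\pair{\gamma_k,\al_k^\vee}\ge0$, then
$\gamma_k$ is the highest root or the highest short root. Otherwise
$\gamma_k+\al_k$ is a root and $\gamma_k^\vee+\al_k^\vee$ is a coroot. So $X$ is
minuscule or cominuscule exactly when $K=\{k\}$ and $\gamma_k$ is dominant.

A degree-preserving derivation of $\C[\cX]$ induces a vector field on $\cX$. Those
inducing the zero field are the Euler derivations, which have $T$-weight zero. By
\cite{Dem}, the Lie algebra $\mathfrak a$ of vector fields equals
$\check{\mathfrak g}$, with three exceptions. These are the cases where $(\cG,K)$ is
$(C_n,\{1\})$, $(B_n,\{n\})$ or $(G_2,\{1\})$, and $\mathfrak a$ is then
$\mathfrak{sl}_{2n}$, $\mathfrak{so}_{2n+2}$ or $\mathfrak{so}_7$. In the first two,
$\gamma_k$ is the highest short root and
$\mathfrak a=\check{\mathfrak g}\oplus V(\gamma_k)$ as a $\cG$-module.

Let $y^{(k)}\in W_P$ be the shortest element sending $\al_k$ to $\gamma_k$.

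\begin{lem}\label{lem:bruhat}
Suppose that $J\ne\varnothing$ and that $X$ is neither minuscule nor cominuscule.
Then there are adjacent nodes $k\in K$ and $i\in J$ such that
$y^{(k)}s_ks_i\le w^P$, and lengths add in this product.
\end{lem}

\begin{proof}
Choose $k\in K$ with a neighbor in $J$ and put $z=y^{(k)}s_k$. The inversions of $z$
are $\al_k$ and the roots $s_k\zeta$, where $\zeta$ is a positive root of $L$ with
$m_\zeta=-\pair{\al_k,\zeta^\vee}>0$. All of them involve $\al_k$. Hence $z$ is a
minimal coset representative for the maximal parabolic $P_k$, and lengths add in
$y^{(k)}s_ks_i$ for every $i\in J$. We will use the following standard criterion.
Let $x$ be a minimal coset representative for $P_l$, and suppose that $x\om_l$ pairs
positively with the coroots of all inversions of $z$. Then $zx$ is also a minimal
coset representative for $P_l$, and lengths add in $zx$.

Suppose first that $K=\{k\}$, so that $\pair{\gamma_k,\al_k^\vee}<0$. The weight
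$\nu=z\om_k=\om_k-\gamma_k$ satisfies $\pair{\nu,\al_k^\vee}\ge2$. The roots
$\gamma_k$ and $\al_k$ have equal length, so
$\pair{\gamma_k,\zeta^\vee}\le m_\zeta$. Hence
\[
\pair{\nu,s_k\zeta^\vee}=\pair{\nu,\zeta^\vee+m_\zeta\al_k^\vee}\ge m_\zeta>0 .
\]
By the criterion, $z^2\le w^P$ with lengths adding. As $z$ involves $s_i$ for every
neighbor $i$ of $k$, we get $zs_i\le w^P$.

Now let $|K|\ge2$. For $l\in K$, lengths add in $w^P=w^{P_l}\cdot(w_{P_l}w_P)$. The
second factor involves $s_i$ whenever the component of $i$ in the diagram
$[n]\setminus\{l\}$ meets $K$. Let $j$ be the neighbor of $k$ on a path to another
node of $K$. If $j\in J$, take $i=j$ and $l=k$, and note that $z\le w^{P_k}$. If
$j\in K$, take $l=j$ and any neighbor $i\in J$ of $k$. The inversions of $z$ involve
$\al_k$ but not $\al_l$, so the criterion applies to $x=s_l$ and gives
$z\le w^{P_l}$. In both cases $s_i\le w_{P_l}w_P$, and so $zs_i\le w^P$.
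\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We claim that $\Delta$ exists if and only if for each $k\in K$ there is a
degree-preserving derivation $\eta_k$ of weight $\beta_k$ such that
\begin{equation}\label{eq:eta}
\eta_k(\D_k)=p_{w^Ps_k\om_k},\qquad\text{and $\eta_k$ kills the other factors of $\D$.}
\end{equation}
Given the $\eta_k$, Theorem \ref{thm:main}(i) shows that
$\Delta=\sum_j\delta_j+\sum_kq_k\eta_k$ works. Conversely, suppose that $\Delta$
exists, and compare poles along the components of $D_\ac$. This shows that $\Delta$
sends each factor of $\D$ to its numerator in $\W_\can$, plus a constant multiple of
that factor. The weights $-\al_j$ and $\beta_k$ are distinct and nonzero. So the
component of $q_k^{-1}\Delta$ of weight $\beta_k$ satisfies \eqref{eq:eta}.

\emph{Existence.} If $J=\varnothing$, take $\eta_k=e_{k^*}$. Now let $K=\{k\}$ with
$\gamma_k$ dominant, so that $\beta_k=\gamma_k$. By the description of
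$\mathfrak a$, it contains a nonzero $\eta$ of weight $\gamma_k$ that commutes with
all $e_j$. For reasons of weight, $\eta(p_{\om_k})=0$. We have $\eta(\D_k)\ne0$,
since otherwise $\eta$ would kill all of $V(\om_k)$. So a multiple of $\eta$
satisfies the first condition in \eqref{eq:eta}.

Let $i\in J$. As $\eta$ commutes with the $e_j$, the section $\eta(\D_i)$ lies in the
space \eqref{eq:PRV} for $\mu=\om_{i^*}$ and $\mu'=\om_{\sigma(i)}+\gamma_k$. Write
it as $\pair\Phi$. The vector $\Gamma_\Phi v_{\mu'}\in V(\om_{i^*})$ has weight
$w_P(\al_k-\om_i)$. Since $\al_k$ is orthogonal to $\om_i$, this weight is longer
than $\om_{i^*}$, so the vector is zero. By \eqref{eq:onU}, $\eta(\D_i)=0$.

\emph{Nonexistence.} Assume the hypotheses of Lemma \ref{lem:bruhat}, take $k$ and
$i$ as there, and suppose that $\eta_k$ exists. First let
$\mathfrak a=\check{\mathfrak g}$. Then $e_{\beta_k}\D_i=0$. By \eqref{eq:phi}, the
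function $(v_{\om_{i^*}},e_{\beta_k}gv_{\om_{i^*}})$ vanishes on $\overline{BwB}$.
Applying the diagram automorphism $j\mapsto j^*$ gives
\[
(v_{\om_i},e_{\gamma_k}\,g\,v_{\om_i})=0\qquad\text{for all }g\in\overline{Bw^PB}.
\]
By Lemma \ref{lem:bruhat} we may take $g=g_1y_k(t)y_i(t')$ with
$g_1\in U_-\cap\overline{By^{(k)}B}\subset L$. The coefficient of $tt'$ gives
\[
\bigl(v_{\om_i},\ \Ad(g_1^{-1})(e_{\gamma_k})\,f_kf_i\,v_{\om_i}\bigr)=0 .
\]
The vector $e_{\gamma_k}$ is a highest weight vector for $L$. The elements
$g_1^{-1}$ fill a dense subset of the Schubert variety of $(y^{(k)})^{-1}$ in the flag
variety of $L$. Hence the span of the vectors $\Ad(g_1^{-1})(e_{\gamma_k})$ contains
$e_k$ and is $U_L$-stable, so it contains $[e_i,e_k]$. But
\[
(v_{\om_i},[e_i,e_k]f_kf_iv_{\om_i})=-\pair{\al_i,\al_k^\vee}\ne0,
\]
a contradiction.

The only remaining case is the model \eqref{eq:G2}. The elements of
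$\mathfrak{so}_7$ of weight $\beta_1=\al_1+\al_2$ with $p_6\mapsto p_4$ are given, for
$s\in\C$, by $p_2\mapsto-p_0$, $p_5\mapsto2sp_3$, $p_3\mapsto-sp_1$, with
$p_0,p_1,p_4$ sent to zero. They send $\D_2$ to
\[
2s\,p_1p_3^2-p_1p_2p_4-s\,p_1^2p_5+(1-s)p_0p_1p_6+(1-2s)p_0p_3p_4 .
\]
If this cubic vanishes on $\cX$, then by its weight it is a scalar multiple of
$p_1R$. Its first three terms then force both $2s=1$ and $s=-1$, which is impossible.
\end{proof}

\appendix
\section{Comparison with earlier models}\label{app}

We keep the notation of \eqref{eq:degree} and put $j=\sigma(i)$. The construction in
\cite{SW} starts from a sequence of nodes of the Dynkin diagram. Such a sequence
exists for every $G/P$.

\begin{lem}\label{lem:walk}
Each $\mu_r$ is a fundamental weight.
\end{lem}

\begin{proof}
Since $w_P$ fixes $\la_i$, we have $\la_i=\om_i+w_P\om_j$. Hence
$\xi_r=\om_j-\sum_{k\in K}m_k\om_k$ with $0\le m_k\le\pair{\om_j,w_P\al_k^\vee}$.
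Root strings are unbroken, so there is a chain of coroots from $\al_k^\vee$ to
$w_P\al_k^\vee$ in which each step adds a simple coroot of $L$. One member of this
chain has $\al_j^\vee$-coefficient $m_k$, and it is orthogonal to $\xi_r$. Taking one
for each $k\in K$, together with the $\al_l^\vee$ for $l\in J\setminus\{j\}$, gives
$n-1$ independent coroots orthogonal to $\xi_r$. So $\mu_r$ is a multiple of a
fundamental weight. The multiple is $1$ because $\pair{\xi_r,\al_j^\vee}=1$.
\end{proof}

\begin{prop}\label{prop:quadratic}
Let $M$ be the Levi subgroup with simple roots indexed by $[n]\setminus\{j,i^*\}$.
Suppose that $c=2$, that $\pi_1$ and $\pi_2$ are straight, and that
$\pair{\mu_1,\beta^\vee}\le1$ for all roots $\beta$ of $M$. Then \eqref{eq:D} is the
polynomial
\begin{equation}\label{eq:quadratic}
\D_i=\sum_{\nu\in W_M\mu_1}(-1)^{\hgt(\mu_1-\nu)}\,p_{\om_j-\nu}\,p_{\nu-\om_{i^*}} .
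\end{equation}
The hypotheses hold whenever $c=2$ and $\om_{k_1},\om_{k_2}$ are minuscule.
\end{prop}

\begin{proof}
As $\pi_1$ is straight, one element of $W$ makes the whole first segment dominant.
That element fixes $\xi_0=\om_j$. So $\om_{k_1}-\pi_1(1)$ does not involve $\al_j$.
Similarly, $w^P\xi_2=\om_{i^*}$ shows that $\pi_2(1)-w_0\om_{k_2}$ does not involve
$\al_{i^*}$. Hence only roots of $M$ contribute to \eqref{eq:D}.

It follows that the tensor $\T$ in the proof of Theorem \ref{thm:denom} lies in the
tensor product of the $[M,M]$-modules generated by $p_{\pi_1}$ and $p_{\pi_2}$. These
are irreducible and dual to each other, and all their weights are extremal. By its
weight and \eqref{eq:PRV}, $\T$ is $[M,M]$-invariant. By \eqref{eq:extremal}, so is
the tensor corresponding to the right side of \eqref{eq:quadratic}. Both have initial
term $p_{\pi_1}\otimes p_{\pi_2}$, so they agree by Schur's lemma.

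For minuscule weights all LS paths are straight, and the bound on $\mu_1$ follows
from $\om_j-\mu_1\in W\om_{k_1}$.
\end{proof}

\subsection*{Cominuscule spaces}
Let $K=\{k\}$ with $\om_k$ minuscule. The automorphism of $\cG$ exchanging each $e_l$
with $f_l$ carries our $\cX$, Pl\"ucker coordinates and derivations to those of
\cite{SW}. By \eqref{eq:phi} it also matches the minors $\phi_i$. Write
$\mu_{r-1}=\om_{i_r}$, so that $i_1=\sigma(i)$. The weight
$\pi_r(1)=\om_{i_r}-\om_{i_{r+1}}$ is antidominant for the stabilizer of $\om_{i_r}$.
It is conjugate under this stabilizer to $\pi_{r-1}(1)$, or to $\om_k$ when $r=1$. So
its order ideal is obtained from the previous one by adding all possible boxes not
labeled $i_r$. This is the initial tuple of \cite{SW}.

For $c=2$, \eqref{eq:quadratic} is their alternating sum over moves of single boxes.
Their four polynomials of degree at least three restrict to $\phi_i$, so they agree
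with ours in $\C[\cX]$. Their quantum numerator is indexed by $w^P(w'')^{-1}$ with
$w''\in W_Ps_k$. This element sends $\om_k$ to $w^Ps_k\om_k$, so the quantum terms
agree too. Thus Theorem \ref{thm:main} specializes to their model.

\subsection*{Type $A$}
Here $c\le2$ and all fundamental weights are minuscule. Formula \eqref{eq:quadratic}
gives, up to sign, the quadrics of \cite[Theorem 4.1]{LSZ}. For example, take
$\cG=\mathrm{SL}_7$ and $K=\{2,4\}$. Then $\Q_2=p_{46}/p_{67}$,
$\Q_4=p_{1467}/p_{4567}$ and
\[
\W_3=\frac{p_{24}p_{1567}-p_{14}p_{2567}+p_{12}p_{4567}}
          {p_{23}p_{1567}-p_{13}p_{2567}+p_{12}p_{3567}},
\]
as in \cite[Example 1.2]{LRYZ}.

\subsection*{Odd orthogonal Grassmannians}
Let $\cG=\mathrm{Sp}_{2n}$ and $K=\{k\}$ with $k<n$. Use the extremal vectors of
$V(\om_1)$, in order of decreasing weight, as a basis of $\C^{2n}$. Then $f_l$ acts on
indices by $l\mapsto l+1$ and $2n-l\mapsto2n+1-l$, which for $l=n$ is a single move.
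For $i<k$ we have $j=k-i$ and $\la_i=\om_k$. The minor $p_{[j]\cup\overline{[i]}}$
restricts to $\phi_i$ on $U$, so it equals $\D_i$.

For $i>k$ we have $j=i$, $\la_i=2\om_k$ and $\mu_1=\om_{i-k}$. In standard
coordinates, the points of the segment have $k$ entries equal to some $t\in[-1,1]$,
followed by $i-k$ entries equal to $1$ and then zeros. So the folded path bends only
at $t=0$, and Proposition \ref{prop:quadratic} gives
$\D_i=\pm\sum_{S\subset[i]}(-1)^{\Sigma S}p_Sp_{\overline S}$. Substituting into
\eqref{eq:W} yields \eqref{eq:OG}. For $k=1$ this is the model for odd quadrics in
\cite{PRW}.

\end{document}
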